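\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\p{\partial}
\def\ve{\varepsilon}
\def\uL{\underline L}
\def\sg{\mathsf g}
\def\sL{\mathsf L}
\def\mm{\bar\mu_{\min}}

\begin{document}
\title{Critical exponent and lifespan for 2D quasilinear wave equations with higher-order null conditions and general short pulse data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $g^{\alpha\beta}(\p\phi)\p^2_{\alpha\beta}\phi=0$ in two space dimensions, when the null condition of order $k\ge2$ holds and that of order $k+1$ fails. The data are short pulses of width $\delta$ with $\p\phi$ of size $\delta^{1-\ve_0}$. Under an outgoing constraint, Ding, Xin and Yin showed that the critical exponent is $\ve_0=\frac k{k+1}$. We remove the constraint and prove that, for every profile violating it, the critical exponent is $\frac12$, whatever $k$ is. Below $\frac12$ the solution passes through the focus and is global. Above $\frac12$ a shock forms, and we find the exact asymptotics of the lifespan. For outgoing data exactly on the critical threshold, we show that a nonzero coefficient of order $k+2$ decides between global existence and a shock at a time of order $\delta^{-2/(k^2-1)}$. The blowup proof replaces the optical function by an explicit contact transformation.
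\end{abstract}

{\bf Keywords:} Quasilinear wave equation, short pulse, null condition, focusing, shock, lifespan

\tableofcontents

\section{Introduction}

\subsection{Main results}

We are concerned with the equation
\begin{equation}\label{eq}
g^{\alpha\beta}(\p\phi)\,\p^2_{\alpha\beta}\phi=0,\qquad (t,x)\in[1,\infty)\times\mathbb R^2.
\end{equation}
Here $g^{\alpha\beta}=g^{\beta\alpha}$ is smooth and $g^{\alpha\beta}(\p\phi)=m^{\alpha\beta}+O(|\p\phi|^k)$, with $m=\mathrm{diag}(-1,1,1)$ and $k\ge2$ an integer. For $\omega\in\mathbb S$ put $\xi^\pm=(1,\mp\omega)$. We assume throughout that
\begin{equation}\label{null}
\mathcal G_\pm(z,\omega):=g^{\alpha\beta}(z\xi^\pm)\xi^\pm_\alpha\xi^\pm_\beta
=h_\pm(\omega)z^{k+1}+\tilde h_\pm(\omega)z^{k+2}+O(z^{k+3}),\qquad h_\pm\not\equiv0 .
\end{equation}
This says exactly that the null condition holds at order $k$ and fails at order $k+1$. The data are short pulses in the sense of Christodoulou \cite{Ch2}:
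\begin{equation}\label{data}
\phi|_{t=1}=\delta^{2-\ve_0}\phi_0\big(\tfrac{r-1}\delta,\omega\big),\qquad
\p_t\phi|_{t=1}=\delta^{1-\ve_0}\phi_1\big(\tfrac{r-1}\delta,\omega\big),
\end{equation}
where $x=r\omega$, $0<\ve_0<1$ and $\phi_j(\sigma,\omega)\in C_0^\infty((-1,0)\times\mathbb S)$. The outgoing and incoming profiles are $F_\pm=\frac12(\phi_1\mp\p_\sigma\phi_0)$. Set
\begin{equation}\label{Xi}
\Xi_\pm=\max_{\sigma,\omega}\big\{\mp h_\pm F_\pm^k\,\p_\sigma F_\pm\big\},\quad
K_\pm=\frac{k+1}{k-1}\,\Xi_\pm,\quad \ve_k^*=\frac k{k+1},\quad \ve_k=(k+1)(\ve_0-\ve_k^*).
\end{equation}
The trigonometric polynomials $h_\pm$ have finitely many zeros, and $h_\pm F_\pm^{k+1}$ has compact support in $\sigma$. Hence $\Xi_\pm>0$ if and only if $F_\pm\not\equiv0$.

Let $T_\delta$ be the lifespan of the smooth solution. We say that \emph{a shock forms} if $T_\delta<\infty$ and, on $[1,T_\delta)\times\mathbb R^2$, $\p^2\phi$ is unbounded while $\p\phi$ stays in a small ball in which \eqref{eq} is uniformly hyperbolic.

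Ding, Xin and Yin treated this problem under the outgoing constraint $(\p_t+\p_r)\phi|_{t=1}=O(\delta^{2-\ve_0})$, that is, $F_-\equiv0$. In \cite{DXY1} they proved global existence for $\ve_0<\ve_k^*$. In \cite[Theorem 1.1]{DXY3}, where $\Xi_+$ is called $\Xi$, they proved blowup with an upper bound for $T_\delta$ if $\ve_0>\ve_k^*$ and $K_+>0$, or if $\ve_0=\ve_k^*$ and $K_+>1$. Our first theorem concerns all the remaining profiles.

\begin{theorem}\label{T1}
Let $F_-\not\equiv0$ and let $\delta$ be small. If $0<\ve_0<\frac12$, then $T_\delta=\infty$. If $\frac12<\ve_0<1$, then a shock forms, $T_\delta<2$, and as $\delta\to0$:
\begin{enumerate}
\item[(i)] for $\frac12<\ve_0<\ve_k^*$, $\quad 2-T_\delta=(1+o(1))\big(K_-\delta^{-\ve_k}\big)^{\frac2{k-1}}$;
\item[(ii)] for $\ve_0=\ve_k^*$, $\quad T_\delta\to\min\big\{(1-K_+^{-1})^{-\frac2{k-1}},\ 2-(1+K_-^{-1})^{-\frac2{k-1}}\big\}$, where the first entry is omitted if $K_+\le1$;
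\item[(iii)] for $\ve_k^*<\ve_0<1$, $\quad \delta^{-\ve_k}(T_\delta-1)\to\dfrac2{(k+1)\max\{\Xi_+,\Xi_-\}}$.
\end{enumerate}
\end{theorem}

This is a special case of a result in which the width, the amplitude and the size of the incoming part are independent. Fix profiles $\phi_0$ and $F_-\not\equiv0$, and consider
\begin{equation}\label{data2}
\phi|_{t=1}=a\delta\,\phi_0\big(\tfrac{r-1}\delta,\omega\big),\qquad
(\p_t+\p_r)\phi|_{t=1}=2\lambda a\,F_-\big(\tfrac{r-1}\delta,\omega\big),\qquad 0\le\lambda\le1,
\end{equation}
with $\lambda=1$ if $\phi_0\equiv0$. Define $K_\pm$ by \eqref{Xi}, now with $F_+=\lambda F_--\p_\sigma\phi_0$, and put
\[
\Theta_+(t)=K_+\frac{a^{k+1}}\delta\Big(1-t^{-\frac{k-1}2}\Big),\qquad
\Theta_-(t)=K_-\frac{(\lambda a)^{k+1}}\delta\Big((2-t)^{-\frac{k-1}2}-1\Big).
\]

\begin{theorem}\label{T2}
There is $c>0$, and for each $\gamma\in(0,1)$ there is $C_\gamma$, such that the following holds for \eqref{eq}, \eqref{data2} when $0<a,\delta\le1/C_\gamma$. The constants do not depend on $\lambda$.
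\begin{enumerate}
\item[(a)] If $\lambda a\ge C_\gamma\delta^{1/2}$, then a shock forms, $T_\delta<2$, and $|\max_\pm\Theta_\pm(T_\delta)-1|\le\gamma$.
\item[(b)] If $\lambda a\le c\,\delta^{1/2}$ and $\Theta_+(\infty)\ge1+\gamma$, then a shock forms and $|\Theta_+(T_\delta)-1|\le\gamma$.
\item[(c)] If $\lambda a\le c\,\delta^{1/2}$ and $\Theta_+(\infty)\le1-\gamma$, then $T_\delta=\infty$.
\end{enumerate}
\end{theorem}

The last theorem treats equality in the condition $K_+>1$ of \cite{DXY3}. Let $\widetilde\Xi$ be the maximum of $-\p_\sigma(\tilde h_+F_+^{k+2})$ over the set where the maximum defining $\Xi_+$ is attained.

\begin{theorem}\label{T3}
In \eqref{data} let $F_-\equiv0$, $\ve_0=\ve_k^*$ and $K_+=1$, and let $\delta$ be small. If $\widetilde\Xi<0$, then $T_\delta=\infty$. If $\widetilde\Xi>0$, then a shock forms and
\[
\lim_{\delta\to0}\delta^{\frac2{k^2-1}}\,T_\delta=\big(k/\widetilde\Xi\big)^{\frac2{k-1}}.
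\]
\end{theorem}

\begin{remark}
For $\lambda=0$, Theorem \ref{T2} contains \cite[Theorem 1.1]{DXY3} and shows that both upper bounds there are limits. It also shows how far the outgoing constraint in \cite{DXY1} can be relaxed. For $\ve_0<\ve_k^*$, an incoming part of size $c\delta^{1/2}$ preserves global existence, and one of size $C\delta^{1/2}$ with $C$ large destroys it. Similarly, at $\ve_0=\frac12$ small multiples of a profile with $F_-\not\equiv0$ give global solutions, and large multiples give shocks. We do not decide the intermediate multiples, nor the case $\widetilde\Xi=0$ in Theorem \ref{T3}.
\end{remark}

\begin{remark}
Both alternatives of Theorem \ref{T3} occur. For $-(1+\phi_t^{k+1}+c_1\phi_t^{k+2})\phi_{tt}+\Delta\phi=0$ one has $\Xi_+=\max F_+^k\p_\sigma F_+$. If this maximum is attained at a single point, then $\widetilde\Xi=(k+2)c_1\Xi_+F_+$ evaluated there, and either sign is obtained by choosing $c_1$.
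\end{remark}

\begin{remark}
Shock formation for small data is due to Alinhac \cite{A1,A3} and Christodoulou \cite{Ch1}; see also \cite{Sp}. For short pulses in 3D under directional constraints, see \cite{MY,LY}. In \cite{DXY2} such a constraint is removed for steady supersonic potential flow. That equation violates the first null condition, so the shock appears at distance $o(1)$ from the data and focusing plays no role. Focusing of radial pulses for semilinear equations in 3D was analysed by Carles and Rauch \cite{CR}. Our proofs do not use the theorems of these papers.
\end{remark}

\subsection{Sketch of the proof}

The data split into an outgoing and an incoming pulse. A pulse of initial amplitude $a$ has amplitude $ar^{-1/2}$ at radius $r$, so its characteristics are compressed at the rate $\delta^{-1}a^{k+1}r^{-(k+1)/2}$. The integral of this rate over $\delta\le r\le1$ is comparable to $(a\delta^{-1/2})^{k+1}$. This explains the exponent $\frac12$. The proof has three parts.

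$\bullet$ Before it breaks, each pulse follows a Burgers type equation in a thin strip around its light cone. The null terms, although larger than the compressing term, are absorbed by a weight as in Alinhac \cite{A2}.

$\bullet$ To reach the shock, we apply the contact transformation generated by the Hamilton--Jacobi form of that Burgers equation. This is a variant of the classical partial Legendre transformation. As in \cite{A1}, blowup becomes the vanishing of a Jacobian $\mu$. The new unknown solves a single equation, roughly $2\Psi_{sq}=\nu^2\mu\Psi_{\theta\theta}$, whose coefficients are smooth at $\mu=0$. The sign of $\p_s\mu$ gives a coercive spacetime integral, an effect discovered for shocks in \cite{Ch1} and familiar for weakly hyperbolic equations \cite{O}. Since there is no optical function to estimate, no derivative is lost.

$\bullet$ The energy that enters the region behind the pulses is controlled by its flux. In the global cases this region contains the focus. There we combine local energy decay and commutation with translations and rotations only, as in \cite{KSS}, with two of Alinhac's weights, which we build from the solution itself.

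Sections \ref{S2} and \ref{S3} contain the local solution and the algebraic tools. The three parts above occupy Sections \ref{S4}, \ref{S5} and \ref{S6}. The theorems are deduced in Section \ref{S7}.

\subsection{Notation}

From now on we replace $(t,x,\phi)$ by $((t-1)/\delta,x/\delta,\phi/\delta)$, which preserves \eqref{eq}. The rescaled lifespan is $T$. Put
\begin{gather*}
p=k+1,\quad R=\delta^{-1},\quad \omega=(\cos\theta,\sin\theta),\quad \Omega=\p_\theta,\quad \p_\perp=r^{-1}\Omega,\quad \Box=-\p_t^2+\Delta,\\
L_\pm=\p_t\pm\p_r,\quad D_\pm=(L_\pm,\p_\perp),\quad u_+=t+R-r,\quad u_-=t+r-R+1 .
\end{gather*}
Thus $T_\delta=1+T/R$, $du_\pm=\xi^\pm$ and $u_++u_-=2t+1$. With $\Gamma=(\p_t,\p_1,\p_2,\Omega)$ and an operator $Y$, we write $|Y\phi|_N=\sum_{|\alpha|\le N}|Y\Gamma^\alpha\phi|$. Also $g(\xi,\xi)=g^{\alpha\beta}(\p\phi)\xi_\alpha\xi_\beta$ and $\langle r\rangle=1+r$.

\section{Local solution}\label{S2}

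We work with a sequence of problems, whose index $n$ is usually omitted. We assume that $R\to\infty$, that $0\le a_-\le a_+=a\to0$, that the data are supported in $R-1\le r\le R$, and that
\begin{equation}\label{seq}
L_\mp\phi|_{t=0}=2a_\pm f^n_\pm(u_\pm,\theta),\qquad f_\pm^n\to f_\pm\ \text{ in }C^\infty,\qquad \operatorname{supp}f^n_\pm\subset[0,1]\times\mathbb S .
\end{equation}
Implicit constants are independent of $n$. Each assertion is meant for $n$ large, depending on the number of derivatives involved.

Fix $c_g>0$ such that $|g-m|\le\frac1{100}$ for $|\p\phi|\le c_g$, and let $T$ be the maximal time of smooth existence subject to $|\p\phi|<c_g$. We use two standard facts \cite[Chapter VI]{H}. First, $\phi=0$ where $u_+\le0$ or $u_-\le0$. Second,
\begin{equation}\label{cont}
\text{if $T<\infty$ and $|\p\phi|\le c_g/2$ for $t<T$, then $\p^2\phi$ is unbounded for $t<T$.}
\end{equation}
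We shall prove $|\p\phi|\le c_g/2$ in every case, so $T$ is the usual lifespan.

For $r>0$ and any function $v$,
\begin{align}
L_+L_-v&=r^{-1}\p_rv+r^{-1}\p_\perp\Omega v-\Box v,\label{I1}\\
L_\pm(r^{1/2}L_\mp v)&=\pm\tfrac12r^{-1/2}L_\pm v+r^{-1/2}\p_\perp\Omega v-r^{1/2}\Box v.\label{I2}
\end{align}
If $\mathcal A$ is the disc $r\le2$ or a ring $r_0\le r\le r_0+1$ with $r_0\ge1$, Sobolev's inequality gives
\begin{equation}\label{sob}
\sup_{\mathcal A}\,\langle r\rangle^{1/2}|v|\lesssim\sum_{|\alpha|\le2}\|\Gamma^\alpha v\|_{L^2(\mathcal A)}.
\end{equation}

\begin{lemma}\label{local}
Fix $t_0$ and $N$. Then $T>t_0$, and for $t\le t_0$ we have $|\p\phi|_N\lesssim a$, $|\p_\perp\phi|_N\lesssim a/R$ and
\begin{equation}\label{layer}
L_\mp\phi=2a_\pm f_\pm^n(u_\pm,\theta)+O(a^p+a/R)\quad\text{in }C^N_{t,r,\theta}.
\end{equation}
In particular, $|L_\mp\phi|_N\le C_Na_\pm\|f^n_\pm\|_{C^N}\mathbf 1_{\{u_\pm<1\}}+O(a^p+a/R)$.
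\end{lemma}

\begin{proof}
Take $N'\ge N+6$ and let $E=\||\p\phi|_{N'}\|_{L^2}^2$. Then $E(0)\lesssim a^2R$, and $|\p\phi|^2_{N'-2}\lesssim E/R$ by \eqref{sob}. As long as $E/R$ is small, the usual energy inequality gives $E\lesssim a^2R$ on $[0,t_0]$. By continuity, $T>t_0$ and $|\p\phi|_{N'-2}\lesssim a$. The support has bounded width, so $|\phi|_{N'-2}\lesssim a$, which gives the bound for $\p_\perp\phi$. Now \eqref{I1} shows that $L_+L_-\phi=O(a^p+a/R)$ in $C^N$. Integration along $L_\pm$ yields \eqref{layer}. The last assertion follows since $[L_\pm,\p_i]=O(r^{-1})\p$.
\end{proof}

\section{Some preliminaries}\label{S3}

A \emph{null term} is an expression $\mathcal Q(\p v_0,\dots,\p v_j)$ or $\mathcal Q(\p^2v_0,\p v_1,\dots,\p v_j)$, $j\ge1$. Here $\mathcal Q$ is a constant multilinear form that vanishes when all gradients are replaced by one Minkowski null covector $\xi$, and the Hessian by $\xi\otimes\xi$. We write each factor as $\p V_i$, so that $V_0=\p v_0$ in the second case.

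\begin{lemma}\label{nullterm}
A null term is a linear combination, with coefficients polynomial in $\omega$, of products
\[
(D_+V_i)(D_-V_{i'})\prod_{l\ne i,i'}\p V_l,\qquad i\ne i'.
\]
\end{lemma}

\begin{proof}
We have $dv=\frac12(L_-v)\xi^++\frac12(L_+v)\xi^-+(\p_\perp v)\,r\,d\theta$. Expanded in this basis, each factor has three parts. The first is a multiple of $\xi^+$ or $\xi^+\otimes\xi^+$, with a coefficient of type $D_-V_i$. The second is a multiple of $\xi^-$ or $\xi^-\otimes\xi^-$, with a coefficient of type $D_+V_i$. The coefficients of the third part are of both types; for the Hessian this follows from its symmetry. The term formed only of first parts vanishes, as does the term formed only of second parts. Every other term has the stated form.
\end{proof}

The fields $\Gamma$ commute with $\Box$, and rotations preserve the null cone. By \eqref{null} and the Leibniz rule, $\Box\Gamma^\alpha\phi$ is therefore a sum of null terms with $k+1$ factors and of products of at least $k+2$ factors with coefficients smooth in $\p\phi$. The factors are of the form $\p\Gamma^{\alpha_i}\phi$ with $\sum|\alpha_i|\le|\alpha|+1$. The same holds for $g^{\beta\gamma}\p^2_{\beta\gamma}\Gamma^\alpha\phi$, and there each $|\alpha_i|\le|\alpha|$. In particular, for either sign,
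\begin{equation}\label{box}
|\Box\phi|_j\lesssim b^k|D_\pm\phi|_{j+1}+b^p|\p\phi|_j\qquad\text{wherever }|\p\phi|_{j+1}\lesssim b\le1.
\end{equation}

We use the energy current
\[
J^\beta[v]=-g^{\beta\gamma}v_\gamma v_t+\tfrac12\delta^\beta_0\,g(dv,dv),\qquad \tfrac14|\p v|^2\le J^0[v]\le|\p v|^2 .
\]

\begin{lemma}
We have
\begin{gather}
\tfrac14|D_\pm v|^2\le J[v]\cdot\xi^\pm+\tfrac12g(\xi^\pm,\xi^\pm)v_t^2\le|D_\pm v|^2,\label{flux}\\
|g(\xi^\pm,\xi^\pm)|\lesssim|\p\phi|^{k-1}|D_\pm\phi|+|\p\phi|^p.\label{gxx}
\end{gather}
Let $l\ge1$ and $N=2l$, and put
\[
\mathcal N=|\p\phi|_l^{k-1}\sum_\pm|D_\mp\phi|_l|D_\pm\phi|_N+\Big(|\p\phi|_l^{k-2}|D_+\phi|_l|D_-\phi|_l+|\p\phi|_l^{p}\Big)|\p\phi|_N .
\]
Wherever $|\p\phi|_l\le1$,
\begin{equation}\label{div}
|\Box\phi|_{N-1}\lesssim\mathcal N,\qquad \sum_{|\alpha|\le N}|\operatorname{div}J[\Gamma^\alpha\phi]|\lesssim\mathcal N\,|\p\phi|_N .
\end{equation}
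\end{lemma}

\begin{proof}
The covector $\varsigma=dv-v_t\xi^\pm$ is spatial and has length $|D_\pm v|$. The middle term of \eqref{flux} equals $\frac12g(\varsigma,\varsigma)$, which proves \eqref{flux}. Taking $v=\phi$ and using \eqref{null} gives \eqref{gxx}. Next,
\[
\operatorname{div}J[v]=-v_t\,g^{\beta\gamma}v_{\beta\gamma}-v_t(\p_\beta g^{\beta\gamma})v_\gamma+\tfrac12(\p_tg^{\beta\gamma})v_\beta v_\gamma .
\]
The part of $g$ of degree $k$ contributes null terms to $(\p_\beta g^{\beta\gamma})v_\gamma$ and to $(\p_tg^{\beta\gamma})v_\beta v_\gamma$. Apply Lemma \ref{nullterm} to all the null terms. Apart from the multiplier $v_t$, at most one factor has order greater than $l$, except in the last term. If in that term $D_+$ and $D_-$ both fall on $v$, we bound one of the other factors by $|D_+\phi|_l+|D_-\phi|_l$. This proves \eqref{div}.
\end{proof}

\section{Bootstrap assumptions and estimates before breaking}\label{S4}

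The sign $+$ is always called \emph{admissible}. The sign $-$ is admissible if $a_-^2R\to\infty$ and $a^p=o(a_-)$. In both cases $a^p+a/R=o(a_\pm)$. Fix an admissible sign $\pm$ and drop it from $u,L,D,\xi,f,h,\mathcal G$. Put $\uL=L_\mp$, $\underline u=u_\mp$ and
\[
A=a_\pm R^{1/2},\quad \rho=R\pm t,\quad b=A\rho^{-1/2},\quad \kappa=b^p+\rho^{-1},\quad
\tau(t)=\int_0^tb^p\,dt',\quad \tau^*=\frac2{\max\p_u(hf^p)}\in(0,\infty].
\]
In the coordinates $(t,u,\theta)$ the field $L$ is the time derivative, and $\p_u=\mp\p_r$. Also $r=\rho+O(1)$ for bounded $u$. Differentiation shows that
\begin{equation}\label{chi}
b^p\rho=a_\pm^pR\mp\tfrac{k-1}2\,\tau .
\end{equation}

Let $\tau_2=2\tau^*$ if $\tau^*<\infty$, and let $\tau_2$ be any fixed positive number otherwise. We consider only times with $\tau\le\tau_2$, and we set
\[
\eta=\sup_{\tau\le\tau_2}(b^k+\rho^{-1})+\frac{a^p+a/R}{a_\pm}+\|f^n-f\|_{L^\infty}.
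\]
Then $\eta\to0$. This needs proof only for the sign $-$ and $\rho\le R/2$. In that range $b^p\rho\ge\sqrt2\,a_-^pR$, so \eqref{chi} gives $b^p\rho\lesssim1$. Since $b^2\rho=a_-^2R\to\infty$ and $p\ge3$, we get $b\to0$ and $\rho\to\infty$. As $|b'|=b/(2\rho)$, we also have
\begin{equation}\label{int}
\int_0^t\frac b\rho\,dt'\le2\sup_{[0,t]}b,\qquad \int_0^t(b^k+\rho^{-1})\kappa\,dt'\lesssim\sup_{[0,t]}(b^k+\rho^{-1})\le\eta .
\end{equation}

Define $P(t,\theta,w)$ by $P(t,\theta,0)=0$ and
\begin{equation}\label{P}
P_w(t,\theta,w)=\frac12\int_0^t\mathcal G(b(t')w,\theta)\,dt'=\frac\tau2\,h\,w^p+o(1).
\end{equation}
Put $\bar X(t,q,\theta)=q-P_w(t,\theta,f(q,\theta))$, $\bar\mu=\p_q\bar X$ and $\mm(t)=\min_{q,\theta}\bar\mu$. Then
\begin{equation}\label{mubar}
\bar\mu=1-\frac\tau2\,\p_q(hf^p)+o(1),\qquad \mm=1-\frac\tau{\tau^*}+o(1).
\end{equation}
For $\tau\le\tau_1<\tau^*$, the relation $\bar w(t,\bar X,\theta)=f(q,\theta)$ defines the solution of $L\bar w=\frac12\mathcal G(b\bar w,\theta)\bar w_u$ with data $f$. It is supported in $0\le u\le1$, and all its $(u,\theta)$-derivatives are bounded. We compare it with $w=r^{1/2}\uL\phi/(2A)$.

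\begin{proposition}\label{P4}
Fix $0<\tau_1<\tau^*$ with $\tau_1\le\tau_2$. On $\{0\le u\le3,\ \underline u\ge1,\ t<T,\ \tau\le\tau_1\}$ we have, for all $j$ and $N$,
\[
|L^j\phi|_N\lesssim b\kappa^j,\qquad |D\phi|_N\lesssim b\kappa,\qquad |w-\bar w|\lesssim\eta .
\]
\end{proposition}

\begin{proof}
Let $l\ge6$. Let $M$ be large in terms of $l$ and $\sup\|\bar w\|_{C^{l+2}}$, and let $C_M$ be large in terms of $M$. Put
\[
d(t)=d_0-\int_0^t\big(C_Mb^p+b/\rho\big)\,dt',\qquad d_0=C_M\tau_1+4 .
\]
Then $d\ge3$ by \eqref{int}. For $t'<T$ with $\tau(t')\le\tau_1$, we make the bootstrap assumption
\begin{equation}\label{B1}
|\p\phi|_{l+2}\le Mb\quad\text{on }\mathcal S=\{0\le u\le d(t),\ \underline u\ge1,\ t\le t'\}.
\end{equation}
By Lemma \ref{local}, for $t\le d_0$ this holds with $M/2$, and $w=\bar w+O(\eta)$. For $t\ge d_0$ the condition $\underline u\ge1$ is automatic. Below, implicit constants may depend on $M$.

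\textbf{Step 1. Good derivatives.} We claim that on $\mathcal S$
\begin{equation}\label{good}
|\p\phi|_{j+2}\lesssim b\quad\Longrightarrow\quad |\phi|_{j+2}\lesssim b,\quad |D\phi|_j\lesssim b\kappa .
\end{equation}
Each point of $\mathcal S$ is joined to $\{u=0\}$ by an integral curve of $\uL$ that lies in $\mathcal S$ and has bounded length. Along it, $b$ and $\rho$ vary by a bounded factor. Integration gives $|\phi|_{j+2}\lesssim b$, and hence $|\p_\perp\phi|_{j+1}\lesssim b/\rho$. Integrating \eqref{I1} with $|\Box\phi|_{j+1}\lesssim b^{k+1}$ gives $|D\phi|_{j+1}\lesssim b(\rho^{-1}+b^k)$. Insert this in \eqref{box} and integrate \eqref{I1} again. Since $2k\ge p$, the claim follows.

\textbf{Step 2. Energy.} By \eqref{gxx} and \eqref{good}, $2|g(\xi,\xi)|\le-d'$ on $\mathcal S$. Thus \eqref{flux} shows that the flux $J\cdot\xi-d'J^0$ leaving through $u=d(t)$ is nonnegative. For $t\ge d_0$ let
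\[
E(t)=\sum_{|\alpha|\le2l}\int_{0\le u\le d(t)}e^{-u}J^0[\Gamma^\alpha\phi]\,dx .
\]
We have $\mathcal N\lesssim b^k|D\phi|_{2l}+(b^k\kappa+b^p)|\p\phi|_{2l}$. So \eqref{flux} and \eqref{div} give, for some $c_0>0$,
\[
E'+c_0\int|D\phi|_{2l}^2\,dx\le C\int b^k|D\phi|_{2l}|\p\phi|_{2l}\,dx+C(b^p+b/\rho)E .
\]
By the Cauchy--Schwarz inequality, $E'\le C(b^p+b/\rho)E$. Hence $E(t)\lesssim E(d_0)\lesssim A^2$. From \eqref{sob} and \eqref{good} we obtain $|\p\phi|_{2l-2}\lesssim b$ and $|D\phi|_{2l-4}\lesssim b\kappa$.

\textbf{Step 3. The profile.} Apply $dv=v_t\xi+O(|Dv|)$ to one derivative at a time. This gives
\begin{equation}\label{prof}
\p^{j+1}\Omega^i\phi=b\,\xi^{\otimes(j+1)}\,\p_u^j\p_\theta^iw+O(b\kappa),\qquad i+j\le l+2 .
\end{equation}
Hence $-\Box\phi=(g-m)^{\alpha\beta}\phi_{\alpha\beta}=\mathcal G(bw,\theta)\,bw_u+O(b^{k+1}\kappa)$. By \eqref{I2},
\[
Lw=\tfrac12\mathcal G(bw,\theta)w_u+O\big((b^k+\rho^{-1})\kappa\big).
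\]
Since $w_u$ is bounded, it follows that
\[
\big(L-\tfrac12\mathcal G(b\bar w,\theta)\p_u\big)(w-\bar w)=O\big(b^p|w-\bar w|+(b^k+\rho^{-1})\kappa\big).
\]
The integral curves of this field either lie in $0\le u\le1$ or have constant $u$. Traced back to $t=d_0$, they stay in $\mathcal S$. Gronwall's inequality and \eqref{int} give $|w-\bar w|\lesssim\eta$. As $w$ is bounded in $C^{2l-2}_{u,\theta}$, interpolation shows that $w-\bar w\to0$ in $C^{l+2}_{u,\theta}$. Now \eqref{prof} improves \eqref{B1} to $Mb/2$, which closes the bootstrap. Since $l$ is arbitrary, the proposition is proved for $j\le1$.

\textbf{Step 4. Higher powers of $L$.} Suppose that $|L^i\phi|_N\lesssim b\kappa^i$ for $i\le j$ and all $N$. Apply $L^j$ to \eqref{I1} with $v=\Gamma^\alpha\phi$. Lemma \ref{nullterm} and $L\omega=0$ give
\[
|\uL L^{j+1}\phi|_N\lesssim b\kappa^{j+1}+b^k|L^{j+1}\phi|_{N+1}.
\]
The induction hypothesis gives the rough bound $|L^{j+1}\phi|_{N+2}\lesssim b\kappa^j$. Using the last display twice, with integration along $\uL$, we obtain $|L^{j+1}\phi|_N\lesssim b\kappa^j(\kappa+b^{2k})\lesssim b\kappa^{j+1}$.
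\end{proof}

\section{Analysis of $\mu$ and the blowup mechanism}\label{S5}

We keep the notation of Section \ref{S4}, and put $\mathcal S_\pm=\{0\le u\le2,\ \underline u\ge1,\ t<T\}$.

\begin{proposition}\label{P5}
Let $\tau^*<\infty$. For the sign $+$, assume also that
\begin{equation}\label{ND}
|\mm(t)|+(R/\rho)^{\frac{k-1}2}\gtrsim\eta^{1/2}\qquad\text{whenever }t<T,\ \tau(t)\le\tau_2 .
\end{equation}
Then:
\begin{enumerate}
\item[(i)] For all $t<T$ we have $\tau(t)\le\tau^*+o(1)$ and $\mm(t)\ge-C\eta^{3/4}$. For the sign $-$, $T<R$.
\item[(ii)] On $\mathcal S_\pm$ we have $|\p\phi|\lesssim b$. On $\mathcal S_\pm\cap\{u=2\}$ we have $|\p\phi|_{10}\lesssim b$ and $|D\phi|_{10}\lesssim b\kappa$.
\item[(iii)] If $T<\infty$ and $\p^2\phi$ is unbounded on $\mathcal S_\pm$, then $|\mm(T)|\lesssim\eta^{3/4}$.
\end{enumerate}
\end{proposition}

The proof takes the rest of this section. If $\tau(T)\le\frac34\tau^*$, everything follows from Proposition \ref{P4}. We therefore assume that the solution exists beyond $\tau=\frac34\tau^*$.

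\subsection{A contact transformation}

Let $b_0,\rho_0$ be the values of $b,\rho$ at $\tau=\tau^*/4$. Define a time variable $s$, which vanishes at that moment, by
\[
\frac{ds}{dt}=\zeta:=b_0^p\,y^3,\qquad y=b/b_0,\qquad\text{so that}\quad \rho^{-1}=\rho_0^{-1}y^2 .
\]
By \eqref{chi}, $b^p\rho\gtrsim1$ and $y\sim1$ for $\tau^*/4\le\tau\le\tau^*/2$. For the sign $+$ this uses the positivity of \eqref{chi} at $\tau=\frac34\tau^*$. Let $0\le s\le s_1$ be the corresponding interval, so that $s_1\sim1$. A direct computation gives
\[
y=1+y's,\qquad y'=\mp(2b_0^p\rho_0)^{-1}=O(1),\qquad d\tau=y^{k-2}ds .
\]
Since $y$ is affine and positive, $\tau\ge s/(k-1)$. Thus $s\le s_2:=(k-1)\tau_2$, and $y$ is bounded. For the sign $+$, $y$ tends to $0$ as $t\to\infty$. Note that
\begin{equation}\label{ysmall}
y\le\tfrac12\quad\Longrightarrow\quad -y'\ge\frac1{2s_2}.
\end{equation}
In particular $\zeta\lesssim\kappa$: we have $\zeta\lesssim b^p$ if $y\ge\frac12$, and $\zeta=b_0^p\rho_0\,y/\rho\lesssim\rho^{-1}$ otherwise.

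Introduce the constants
\[
\nu=b_0^{-p/2}\rho_0^{-1},\qquad \nu_1=\nu\eta^{1/4},\qquad \vartheta=\eta^{3/4}.
\]
In this subsection $O(Z)$ means $Z$ times a function of the coordinates and of the unknown and its derivatives which, with all its derivatives, is bounded on bounded sets uniformly in $n$. We have $\nu^2\lesssim\rho_0^{-1}\le\eta$ and $b_0^{k-1}\le\eta^{1/2}$. Hence both of the quantities
\begin{equation}\label{sizes}
\frac1{\zeta\rho^2}=\nu^2y,\qquad \frac{b^k}{\zeta\rho}=\frac{b_0^k}{b_0^p\rho_0}\,y^{k-1}=\nu\,b_0^{\frac{k-1}2}y^{k-1}
\end{equation}
are $O(\eta)$ and also $O(\nu_1)$. By \eqref{P}, $P_{sw}=\mathcal G(bw,\theta)/(2\zeta)=O(y^{k-2})$, so $P=O(1)$ as a function of $(s,\theta,w)$.

Write $\phi=b\,\Phi(s,u,\theta)$, so that
\begin{equation}\label{dphi}
d\phi=b\Big\{\Phi_u\,\xi+\Big(\zeta\Phi_s\mp\frac\Phi{2\rho}\Big)dt+\frac{\Phi_\theta}r\,r\,d\theta\Big\}.
\end{equation}
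Let $i,j$ range over $\{s,\theta\}$. After division by $b\zeta$, equation \eqref{eq} reads
\begin{equation}\label{Phi}
\sg^{uu}\Phi_{uu}+2\sg^{ui}\Phi_{ui}+\sg^{ij}\Phi_{ij}=\mathsf f,
\end{equation}
where $\sg^{uu}=\zeta^{-1}g(du,du)$, and so on. From \eqref{sizes} and \eqref{dphi},
\begin{equation}\label{coef}
\begin{aligned}
\sg^{uu}&=2P_{sw}(s,\theta,\Phi_u)+O(\eta),& \sg^{us}&=-1+O(\eta),& \sg^{u\theta}&=O\big(b^k/(\zeta\rho)\big),\\
\sg^{ss}&=-\zeta(1+O(\eta)),& \sg^{s\theta}&=O(b^k/\rho),& \sg^{\theta\theta}&=\nu^2y\,(1+O(\eta)).
\end{aligned}
\end{equation}
The term $\mathsf f$ comes from the derivatives of $b$ and the second derivatives of $s,u,\theta$. The Minkowski contributions to the coefficient of $\Phi_u$ combine to
\[
\zeta^{-1}(\Box u-2b'/b)=\pm\zeta^{-1}(\rho^{-1}-r^{-1})=O(\nu^2).
\]
All other contributions are $O(\rho^{-1})$ or contain one of the factors \eqref{sizes}. Thus $\mathsf f=O(\eta)$. Finally, $\p g/\p\Phi_\theta=O(b^k/\rho)$ by \eqref{dphi}, and the explicit coefficient of $\Phi_\theta$ in $\mathsf f$ is $O(\nu^2)$. So the derivatives of $\sg$ and $\mathsf f$ with respect to $\Phi_\theta$ are $O(\nu_1)$.

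Now set
\begin{equation}\label{contact}
q=u+P_w,\qquad \Psi=\Phi+\Phi_uP_w-P,\qquad\text{with $P$ evaluated at }(s,\theta,\Phi_u).
\end{equation}
Then $d\Psi=\Phi_u\,dq+(\Phi_s-P_s)\,ds+(\Phi_\theta-P_\theta)\,d\theta$. Where $q_u>0$ we use $(s,q,\theta)$ as coordinates, and obtain
\begin{equation}\label{inverse}
\Phi_u=\Psi_q,\quad \Phi_i=\Psi_i+P_i,\quad u=X:=q-P_w(s,\theta,\Psi_q),\quad \mu:=X_q=1-P_{ww}\Psi_{qq}=\frac1{q_u}.
\end{equation}
With the derivatives on the right taken in the new coordinates, the chain rule gives
\[
\mu\Phi_{uu}=\Psi_{qq},\qquad \mu\Phi_{ui}=\p_q(\Phi_i)=\Psi_{iq}+P_{iw}\Psi_{qq},\qquad \mu\Phi_{ij}=\mu\,\p_j(\Phi_i)-X_j\,\p_q(\Phi_i).
\]
Multiply \eqref{Phi} by $\mu$. The terms $\pm2P_{sw}\Psi_{qq}$ cancel, and no negative power of $\mu$ appears. We arrive at
\begin{equation}\label{Psi}
2\Psi_{sq}=\mathcal R(s,q,\theta,\Psi,\nabla\Psi,\nabla^2\Psi),\qquad \nabla=(\p_s,\p_q,\p_\theta),
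\end{equation}
where $\mathcal R$ has the following properties.
\begin{enumerate}
\item[(R1)] $\mathcal R=O(\eta)$, and its derivatives with respect to $\Psi_\theta$ and $\nabla\Psi_\theta$ are $O(\nu_1)$.
\item[(R2)] The variables $\Psi_{ij}$ occur only through the term $Q^{ij}\Psi_{ij}$, where $Q^{ij}=\mu\sg^{ij}$.
\item[(R3)] $|\p\mathcal R/\p\Psi_{q\theta}|\lesssim|\sg^{u\theta}|+|\sg^{s\theta}|+|\sg^{\theta\theta}|\lesssim\eta/(\zeta\rho)$.
\end{enumerate}

\subsection{The energy inequality}

Let $\bar\Psi=\int_0^qf(q',\theta)\,dq'$, let $N=20$, and put
\[
\mathcal D=\mathcal D(s')=\{0\le s\le s',\ 0\le q\le3-s/(2s_2)\}\times\mathbb S .
\]
Let $s'\ge s_1$ correspond to a time $t<T$ with $\tau\le\tau_2$. The bootstrap assumption is that $(s,u,\theta)\mapsto(s,q,\theta)$ maps a region $\{0\le s\le s',\ 0\le u\le U(s,\theta)\}$ diffeomorphically onto $\mathcal D$, so that $\mu>0$, and that
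\begin{equation}\label{B2}
\|\Psi-\bar\Psi\|_{C^{N/2+2}(\mathcal D)}\le\vartheta .
\end{equation}

For $0\le s\le s_1$ we have $\kappa\sim\zeta$. So Proposition \ref{P4} shows that all $(s,u,\theta)$-derivatives of $\Phi$ are bounded there for $u\le3$, and that $\Phi_u=\bar w+O(\eta)$. By interpolation, $\Phi_u-\bar w=O(\eta^{9/10})$ in every $C^j$. Since $\bar\mu\gtrsim1$ there, the transformation is a diffeomorphism and
\begin{equation}\label{start}
\|\Psi-\bar\Psi\|_{C^{N+1}(\mathcal D(s_1))}\lesssim\eta^{9/10}.
\end{equation}
Thus the assumption holds for $s'=s_1$.

\begin{lemma}\label{coercive}
There are $c_1,\Lambda_0>0$ such that, for each fixed $\Lambda\ge\Lambda_0$ and large $n$,
\[
\Lambda Q^{\theta\theta}-\p_sQ^{\theta\theta}\ge c_1\nu_1^2\quad\text{on }\mathcal D .
\]
\end{lemma}

\begin{proof}
By \eqref{B2}, $\mu=\bar\mu+O(\vartheta)$ in $C^1$. By \eqref{P} and \eqref{mubar},
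\[
-\p_s\bar\mu=y^{k-2}\big(\tfrac12\p_q(hf^p)+o(1)\big)=y^{k-2}\Big(\frac{1-\mu}\tau+o(1)\Big).
\]
Therefore
\[
\nu^{-2}(\Lambda Q^{\theta\theta}-\p_sQ^{\theta\theta})\ge\Big(\Lambda y-y'-\frac{y^{k-1}}\tau\Big)\mu+\frac{y^{k-1}}{2\tau_2}-C_\Lambda\vartheta .
\]
By \eqref{ysmall}, the bracket has a positive lower bound independent of $\Lambda\ge\Lambda_0$. On each time slice $\min\mu$ is positive and equals $\mm+O(\vartheta)$. Hence $\mu\ge|\mm|-C\vartheta$. For the sign $-$ we have $y\ge1$. For the sign $+$ we have $y\ge(R/\rho)^{1/2}$, and \eqref{ND} applies. In both cases $\mu+y^{k-1}\gtrsim\eta^{1/2}$. The lemma follows because $\vartheta=o(\eta^{1/2})$.
\end{proof}

By (R1) and (R2), the principal part of the linearization of \eqref{Psi} is
\[
\mathcal Pv=2\sL v_q-Q^{ij}v_{ij},\qquad \sL=\p_s+\ell\cdot\nabla .
\]
In $C^1(\mathcal D)$ we have
\begin{equation}\label{C1}
\ell=O(\eta),\quad \ell^\theta=O(\nu_1),\quad Q^{ss}=o(1),\quad Q^{s\theta}=o(\nu_1),\quad Q^{\theta\theta}=O(\nu^2).
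\end{equation}
Note that $\nu^2=o(\nu_1)$ and $\vartheta\nu^2=o(\nu_1^2)$. Put
\[
[v]_1^2=(\sL v)^2+\vartheta v_q^2,\qquad [v]^2=[v]_1^2+\nu_1^2v_\theta^2,\qquad\text{so that }|v_s|\lesssim[v].
\]

\begin{lemma}\label{energy}
Let $v$ vanish to second order on $q=0$, and let $|\nabla v|\lesssim1$ on $s=0$. For each fixed large $\Lambda$ and large $n$,
\[
\int_{\mathcal D}e^{-\Lambda(s+q)}[v]^2\le C_\Lambda+\frac C\Lambda\int_{\mathcal D}e^{-\Lambda(s+q)}|\mathcal Pv|^2 ,
\]
where the measure is $ds\,dq\,d\theta$ and $C$ is independent of $\Lambda$.
\end{lemma}

\begin{proof}
Let $V=\sL+\vartheta\p_q$ and $Q(v)=Q^{ij}v_iv_j$. Consider the vector field
\[
I=(\sL v)^2\,\p_q+\vartheta v_q^2\,\sL-(Vv)\,Q^{ij}v_j\,\p_i+\tfrac12Q(v)\,V .
\]
Direct differentiation gives
\begin{align*}
\operatorname{div}I={}&(Vv)\mathcal Pv+2(\sL v)\,\ell_q\cdot\nabla v+\big(\vartheta v_q^2+\tfrac12Q(v)\big)\operatorname{div}\ell\\
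&-(Vv)(\p_iQ^{ij})v_j-Q^{ij}v_j\,(\p_i\ell)\cdot\nabla v+\tfrac12(VQ^{ij})v_iv_j ,
\end{align*}
where $\ell_q=\p_q\ell$. By \eqref{C1},
\begin{align*}
\operatorname{div}I&=\tfrac12(\p_sQ^{\theta\theta})v_\theta^2+O\big([v]_1(|\mathcal Pv|+[v])\big)+o(1)[v]^2,\\
I^s+I^q&=[v]_1^2+\tfrac12Q^{\theta\theta}v_\theta^2+o(1)[v]^2 .
\end{align*}
With Lemma \ref{coercive} this yields
\begin{equation}\label{bulk}
\Lambda(I^s+I^q)-\operatorname{div}I\ge\Lambda[v]_1^2+\tfrac12c_1\nu_1^2v_\theta^2-C[v]_1(|\mathcal Pv|+[v])-o(1)[v]^2 .
\end{equation}

We next check the signs of the boundary terms, uniformly as $\mu\to0$. Put $z_1=\zeta^{1/2}v_s$, $z_2=\zeta^{-1/2}\rho^{-1}v_\theta$ and $|z|^2=z_1^2+z_2^2$. By \eqref{coef} and (R3),
\begin{gather*}
\sg^{ij}v_iv_j=-z_1^2+z_2^2+o(|z|^2),\qquad \zeta^{-1/2}\sg^{sj}v_j=-z_1+o(|z|),\\
\zeta^{1/2}Vv=z_1+o(|z|)+O(\vartheta|v_q|).
\end{gather*}
Since $0<\mu\lesssim1$, it follows that
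\[
I^s=(1+o(1))\big(\vartheta v_q^2+\tfrac12\mu|z|^2\big)\ge0,\qquad I^q\ge-o(1)\,I^s .
\]
So the outward flux of $I$ is nonnegative on $s=s'$ and on $q=3-s/(2s_2)$. It vanishes on $q=0$ and is bounded on $s=0$. Multiply \eqref{bulk} by $e^{-\Lambda(s+q)}$, integrate over $\mathcal D$, and use
\[
C[v]_1(|\mathcal Pv|+[v])\le\tfrac\Lambda2[v]_1^2+\tfrac{C^2}\Lambda\big(|\mathcal Pv|^2+[v]^2\big).\qedhere
\]
\end{proof}

\subsection{Closure of the bootstrap assumption}

Apply $\nabla^\alpha$ to \eqref{Psi}, with $1\le|\alpha|\le N$. The terms of order $|\alpha|+2$ form $\mathcal P\nabla^\alpha\Psi$. In each remaining term, all factors but one are bounded by \eqref{B2}. If the exceptional factor comes from differentiating $\Psi_\theta$ or $\nabla\Psi_\theta$, its coefficient is $O(\nu_1)$ by (R1). Otherwise its coefficient is $O(\eta)$. Therefore
\[
|\mathcal P\nabla^\alpha\Psi|\lesssim1+\sum_{|\beta|\le N}\big([\nabla^\beta\Psi]+\eta|\nabla^\beta\Psi|\big),
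\]
and this is trivially true for $\alpha=0$ as well. Integration in $s$ and \eqref{start} give
\[
\|\nabla^\beta\Psi\|_{L^2(\mathcal D)}\lesssim1+\|[\nabla^\beta\Psi]\|_{L^2(\mathcal D)} .
\]
Sum the inequality of Lemma \ref{energy} over $v=\nabla^\alpha\Psi$, $|\alpha|\le N$. Fix $\Lambda$ large and then take $n$ large. The right side is absorbed, and we obtain
\begin{equation}\label{HN}
\|\Psi\|_{C^{N-2}(\mathcal D)}\lesssim\|\Psi\|_{H^N(\mathcal D)}\lesssim1 .
\end{equation}
The Sobolev constant is uniform because $s_1\le s'\le s_2$.

Now \eqref{Psi} gives $\Psi_{sq}=O(\eta)$ in $C^{N-4}$. Integrate this from $q=0$, where $\Psi=0$, and from $s=0$, where \eqref{start} holds. We get $\|\Psi-\bar\Psi\|_{C^{N-4}(\mathcal D)}\lesssim\eta^{9/10}=o(\vartheta)$, which improves \eqref{B2}.

The set of $s'$ for which the bootstrap assumption holds is therefore open. It is also closed, because $\Phi$ is smooth for $t<T$ and $q_u=1/\mu\gtrsim1$. So the assumption holds for all $t<T$ with $\tau\le\tau_2$.

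\begin{proof}[End of the proof of Proposition \ref{P5}]
From $0<\mu=\bar\mu+O(\vartheta)$ we get $\mm\ge-C\vartheta$. By \eqref{mubar}, $\tau\le\tau^*+o(1)$. Thus $\tau_2$ is not reached before $T$. For the sign $-$ this forces $T<R$, since $\tau\to\infty$ as $t\to R$. This proves (i).

For $\tau\le\tau^*/4$, (ii) and the boundedness of $\p^2\phi$ are given by Proposition \ref{P4}. For later times, \eqref{contact} and \eqref{inverse} show that $\Phi$ and its first derivatives are bounded, so $|\p\phi|\lesssim b$ by \eqref{dphi}. For $q\ge1$ we have $\bar\Psi_q=0$, and hence $X=q+o(1)$ and $\mu=1+o(1)$. So the region covered contains $0\le u\le2$, and by \eqref{HN} the function $\Phi$ is bounded in $C^{N-3}$ near $u=2$. Since $L=\zeta\p_s$, $\zeta\lesssim\kappa$ and $|b'|\le b\kappa$, (ii) follows.

Finally, $\p^2\phi$ is bounded as long as $\mu$ is bounded below. If it is unbounded and $T<\infty$, then $\min\mu\to0$ along a sequence of times tending to $T$. This gives (iii).
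\end{proof}

\section{Energy estimates behind the pulses}\label{S6}

We call an admissible sign \emph{controlled} if $\tau(T)\le\tau_2$ and conclusion (ii) of Proposition \ref{P5} holds. This is the case under the hypotheses of that proposition. By Proposition \ref{P4}, it is also the case if $\tau(T)\le\tau_1$ for some fixed $\tau_1<\tau^*$, and then $\p^2\phi$ is bounded on $\mathcal S_\pm$. Put $e_0=a^2(a^pR+1)$ and
\[
\mathcal F_\pm(t_1,t_2)=\int_{t_1}^{t_2}\!\!\int_{u_\pm=2}\Big(|D_\pm\phi|_8^2+|g(\xi^\pm,\xi^\pm)|\,|\p\phi|_8^2\Big)\,r\,d\theta\,dt .
\]

\begin{lemma}\label{fluxlemma}
For a controlled sign and $1\le t<T$, we have $\mathcal F_\pm(1,t)\lesssim e_0+A^2\sup_{[0,t]}\kappa$. In particular, $\mathcal F_+(1,t)\lesssim e_0$.
\end{lemma}

\begin{proof}
On $u=2$ let $z=r^{1/2}|\uL\phi|_8$, so that $r^{1/2}|\p\phi|_8\lesssim z+A\kappa$. By \eqref{I2} and \eqref{box},
\[
|Lz|\lesssim A(b^k+\rho^{-1})\kappa+b^pz .
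\]
At $t=1$, Lemma \ref{local} gives $z^2\lesssim R(a^p+a/R)^2\lesssim e_0$. Gronwall's inequality, \eqref{int} and $(b^k+\rho^{-1})^2\lesssim\kappa$ now give $z^2\lesssim e_0+A^2\sup\kappa$. Moreover $\int\kappa^2dt\lesssim\sup\kappa$, and $|g(\xi,\xi)|\lesssim b^k\kappa+b^p$ has bounded integral. The estimate follows. For the sign $+$, $A^2\sup\kappa=e_0$.
\end{proof}

\subsection{The region between the two pulses}

\begin{proposition}\label{between}
Suppose that both signs are controlled, and that $a^pR$ is either bounded or tends to infinity. Then $|\p\phi|_6=o(1)$ uniformly on $\{u_+\ge2,\ u_-\ge2,\ t<T\}$.
\end{proposition}

\begin{proof}
By Lemma \ref{local} we may take $t\ge3$. The section of the region at time $t$ is then a ring of width at least $3$. Let $E(t)$ be the integral of $|\p\phi|_8^2$ over it. Let $A,b,\rho,\kappa$ refer to the sign $-$, and put $e(t)=e_0+A^2\kappa(t)$, which is increasing. By \eqref{sob}, $|\p\phi|_6^2\lesssim E/\rho$. Also $E(3)\lesssim e_0$ by Lemma \ref{local}. As long as $E/\rho$ is small, \eqref{flux}, \eqref{div}, Lemma \ref{fluxlemma} and $k\ge2$ give
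\[
E(t)\lesssim e(t)+\int_3^t\frac{E^2}\rho\,dt' .
\]
By continuity we get $E\lesssim e$, and hence the proposition, once we show that
\[
\sup_{[0,T)}\frac e\rho+\int_0^T\frac e\rho\,dt\to0 .
\]
The term $A^2\kappa/\rho=b^2\kappa$ contributes $O(\sup b^2)$. If $a^pR$ is bounded, $e_0/\rho$ contributes $O(a^2\log R)=O(R^{-2/p}\log R)$. If $a^pR\to\infty$, the bound on $\tau_+(T)$ gives $T\lesssim a^{-p}=o(R)$, and $e_0/\rho$ contributes $O(e_0T/R)=O(a^2)$.
\end{proof}

\subsection{Passage through the focus}

The next estimate is uniform in $R$ and $T$. For $k=2$ the decay \eqref{sob} alone is not enough, and we need the null structure along both families of cones.

\begin{proposition}\label{focus}
There is $\epsilon>0$, depending only on $g$, with the following property. If $\mathcal F_+(0,T)\le\epsilon^2$, then $|\p\phi|_6\le c_g/2$ on $\{u_+\ge2,\ t<T\}$.
\end{proposition}

\begin{proof}
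For $t'<T$ let $\mathcal U=\{0\le t\le t',\ r\le R-2+t\}$. All norms below are taken over $\mathcal U$, and the constants depend only on $g$. The data vanish on the base of $\mathcal U$. Take $l=4$ and $N=8$ in $\mathcal N$. We make the bootstrap assumption
\begin{equation}\label{B3}
\|\mathcal N\|_{L^1_tL^2_x}\le\epsilon,\qquad|\p\phi|_4\le1 .
\end{equation}

\textbf{Step 1. Local energy decay.} By \eqref{div} and the flat energy inequality, $\||\p\phi|_7\|_{L^\infty_tL^2_x}\lesssim\epsilon$. So $|\p\phi|_5\lesssim\epsilon\langle r\rangle^{-1/2}$ by \eqref{sob}.

Free waves on $\mathbb R^{1+2}$ satisfy $\|\langle r\rangle^{-2/3}\p v\|_{L^2_{t,x}}\lesssim\|\p v(0)\|_{L^2}$. Indeed, if $\hat\psi$ is supported in $|\xi_1|\ge|\xi_2|$, Plancherel's theorem in $(t,x^2)$ gives $\sup_{x^1}\|e^{\pm it\sqrt{-\Delta}}\psi\|_{L^2_{t,x^2}}\lesssim\|\psi\|_{L^2}$. One integrates the square against $(1+|x^1|)^{-4/3}$, and treats the other sector symmetrically.

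For $v=\Gamma^\alpha\phi$, $|\alpha|\le7$, extend $v(t')$ to the plane by inversion in the boundary circle, which doubles its Dirichlet integral. Extend $v_t(t')$ and $\Box v$ by zero, and solve backwards. The solution equals $v$ on $\mathcal U$. Duhamel's formula gives
\begin{equation}\label{LED}
\|\langle r\rangle^{-2/3}|\p\phi|_7\|_{L^2_{t,x}}\lesssim\epsilon .
\end{equation}
By \eqref{sob}, the function $Y(t)=\sup_x\langle r\rangle^{-1/6}|\p\phi|_4$ then satisfies $\|Y\|_{L^2}\lesssim\epsilon$. Note also that $|\p\phi|_4^3\lesssim Y^2$.

\textbf{Step 2. Two envelopes.} Let $W_\pm$ be the step function whose value on $[j,j+1)$, $j\in\mathbb Z$, is
\[
\sup\big\{r^{1/3}|D_\mp\phi|_4:\ (t,x)\in\mathcal U,\ r\ge2,\ j\le t\mp r<j+1\big\},
\]
or $0$ if this set is empty. We claim that
\begin{equation}\label{W}
\|W_\pm\|_{L^\infty}\le\|W_\pm\|_{L^2(\mathbb R)}\lesssim\epsilon .
\end{equation}
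Let $\chi(r)\ge0$ be smooth, zero for $r\le\frac12$, and equal to $r^{2/3}$ for $r\ge1$. Put $Z_\pm=\chi\sum_{|\alpha|\le6}|D_\mp\Gamma^\alpha\phi|^2$. By \eqref{I1} and $L_\pm\p_\perp v=r^{-1}(L_\pm\Omega v\mp\p_\perp v)$,
\[
|L_\pm Z_\pm|\lesssim r\big(\langle r\rangle^{-4/3}|\p\phi|_7^2+|\p\phi|_6\,\mathcal N\big).
\]
So $\int|L_\pm Z_\pm|\,dr\,d\theta\,dt\lesssim\epsilon^2$ by Step 1 and \eqref{B3}.

An outgoing ray enters $\mathcal U$ on the base or on the axis, where $Z_+=0$. An incoming ray enters on the base or on $u_+=2$, and the integral of $Z_-$ over that cone is $O(\epsilon^2)$ by hypothesis. Let $Z^*_\pm(\sigma,\theta)$ be the supremum of $Z_\pm$ on the ray $t\mp r=\sigma$ with angle $\theta$. We have shown that $\int Z_\pm^*\,d\sigma\,d\theta\lesssim\epsilon^2$.

Now apply Sobolev's inequality on $[r-1,r]\times\mathbb S$ at fixed time, using $\p_rD_\mp v=\omega^iD_\mp\p_iv$ and $[\Omega,D_\mp]=0$. It gives $W_\pm(j)^2\lesssim\int_{|\sigma-j|\le2}\int Z^*_\pm\,d\theta\,d\sigma$. Summation over $j$ proves \eqref{W}.

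\textbf{Step 3. Their interaction.} Let $B(t)=\sup_{r\ge2}r^{-2/3}W_+(t-r)W_-(t+r)$. We claim that $\|B\|_{L^1}\lesssim\epsilon^2$. Let $\varrho\ge2$ be dyadic. Let $\mathcal I$ be an interval of length $\varrho$, and $\mathcal I^*$ the concentric interval of length $9\varrho$. For $t\in\mathcal I$,
\[
\sup_{\varrho\le r\le2\varrho}W_+(t-r)^2W_-(t+r)^2\le\sum_{i,j\in\mathbb Z\cap\mathcal I^*,\ |i+j-2t|\le2}W_+(i)^2W_-(j)^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{\mathcal I}\sup_{\varrho\le r\le2\varrho}W_+(t-r)W_-(t+r)\,dt\lesssim\varrho^{1/2}\|W_+\|_{\ell^2(\mathbb Z\cap\mathcal I^*)}\|W_-\|_{\ell^2(\mathbb Z\cap\mathcal I^*)} .
\]
The sum over a partition of $\mathbb R$ into such intervals is $O(\varrho^{1/2}\epsilon^2)$. The claim follows since $\sum_\varrho\varrho^{1/2-2/3}<\infty$.

\textbf{Step 4. Top order.} Write $W_\pm$ for $W_\pm(t\mp r)$. By Steps 1--3 and \eqref{gxx},
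\begin{equation}\label{Nb}
\mathcal N\lesssim Y\sum_\pm W_\pm|D_\pm\phi|_8+(B+Y^2)|\p\phi|_8,\qquad
\epsilon^{-2}W_\pm^2\,|g(\xi^\pm,\xi^\pm)|\lesssim B+Y^2 .
\end{equation}
For $r\le2$ both bounds follow simply from $|\p\phi|_4\lesssim Y$. Consider the Lipschitz weight
\[
\varpi=\exp\Big(-\epsilon^{-2}\sum_\pm\int_{-\infty}^{t\mp r}W_\pm(\sigma)^2\,d\sigma\Big).
\]
It is comparable to $1$ by \eqref{W}, and $d\varpi=-\varpi\epsilon^{-2}\sum_\pm W_\pm^2\,\xi^\pm$. Put $\mathcal E=\||\p\phi|_8\|_{L^\infty_tL^2_x}$, and integrate $\operatorname{div}(\varpi J[\Gamma^\alpha\phi])$ for $|\alpha|\le8$. By \eqref{flux}, \eqref{div}, \eqref{B3} and \eqref{Nb},
\[
\mathcal E^2+\epsilon^{-2}\sum_\pm\|W_\pm|D_\pm\phi|_8\|^2_{L^2_{t,x}}\lesssim\epsilon^2+\epsilon\mathcal E+\epsilon^2\mathcal E^2 .
\]
For small $\epsilon$ the left side is therefore $O(\epsilon^2)$. Returning to \eqref{Nb}, we find $\|\mathcal N\|_{L^1_tL^2_x}\lesssim\epsilon^3$. Also $|\p\phi|_6\lesssim\epsilon$ by \eqref{sob}. For small $\epsilon$ this improves \eqref{B3} and proves the proposition.
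\end{proof}

\section{Proofs of the main theorems}\label{S7}

\begin{proof}[Proof of Theorem \ref{T2}]
The constant $c$ is fixed in Case 3 below. Suppose that the theorem fails for some $\gamma$. Then one of (a), (b), (c) fails along a sequence with $a\to0$ and $R\to\infty$. In the case of (a), also $(\lambda a)^2R\to\infty$. We may assume that $\lambda$ converges, and that $a^pR$ converges in $[0,\infty]$. The data have the form \eqref{seq}, with
\[
f^n_+(u,\theta)=F_+(-u,\omega),\qquad a_-f_-^n(u,\theta)=\lambda aF_-(u-1,\omega).
\]
Computing the integrals $\tau_\pm$ and using \eqref{mubar}, we find for an admissible sign and bounded $\tau_\pm$ that
\begin{equation}\label{Theta}
\mm^\pm(t)=1-\Theta_\pm(1+t/R)+o(1).
\end{equation}

\textbf{Case 1: $a^pR\to\infty$.} Take $a_-=a$, so that both signs are admissible. At least one of $\tau_\pm^*$ is finite. Indeed, $f_-\not\equiv0$ if $\lim\lambda>0$, while otherwise $\phi_0\not\equiv0$ and so $f_+\not\equiv0$. When either $\tau_\pm(t)$ is bounded we have $t=o(R)$ and $\tau_\pm(t)=(1+o(1))a^pt$. Thus \eqref{ND} holds, and Proposition \ref{P5} applies to each sign with $\tau^*<\infty$. It gives $a^pT\lesssim1$. Proposition \ref{P4} then applies to a sign with $\tau^*=\infty$.

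\textbf{Case 2: $a^pR$ is bounded and $(\lambda a)^2R\to\infty$.} Take $a_-=\lambda a$. The sign $-$ is admissible since $a^p\lesssim R^{-1}=o(a_-)$, and $\tau_-^*<\infty$. Proposition \ref{P5} gives $T<R$. Hence $\tau_+(T)$ is bounded and \eqref{ND} holds. So Proposition \ref{P5} or Proposition \ref{P4} applies to the sign $+$.

In Cases 1 and 2, both signs are controlled and $T<R$. By Lemma \ref{local} and Proposition \ref{between}, $\p\phi=o(1)$ everywhere for $t<T$, and $\p^2\phi$ is bounded outside $\mathcal S_+\cup\mathcal S_-$. By \eqref{cont}, a shock forms, and $\p^2\phi$ is unbounded on one of $\mathcal S_\pm$. Proposition \ref{P5}(i), (iii) and \eqref{Theta} give $\max_\pm\Theta_\pm(T_\delta)\to1$. This is the conclusion of (a).

If $\lambda a\le cR^{-1/2}$ in Case 1, then $\lambda\to0$. So $\Theta_-(T_\delta)\to0$ and $\Theta_+(\infty)\to\infty$. Thus the conclusion of (b) holds, and the hypothesis of (c) is not met.

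\textbf{Case 3: $a^pR$ is bounded and $\lambda a\le cR^{-1/2}$.} Take $a_-=\lambda a$. Under the hypothesis of (c), $\lim\tau_+(\infty)<\tau_+^*$, so Proposition \ref{P4} applies for all $t<T$. Under the hypothesis of (b), \eqref{Theta} reads
\[
\mm=1-\Theta_+(\infty)+\Theta_+(\infty)(R/\rho)^{\frac{k-1}2}+o(1).
\]
So \eqref{ND} holds, and Proposition \ref{P5}(i) gives $T<\infty$. In both situations the sign $+$ is controlled, and $e_0\to0$. By Lemma \ref{local} on $[0,1]$ and Lemma \ref{fluxlemma} on $[1,T)$,
\[
\mathcal F_+(0,T)\le C_1(\lambda a)^2R+o(1)\le C_1c^2+o(1),
\]
where $C_1$ depends only on $F_-$. Fix $c$ with $C_1c^2<\epsilon^2$. By Proposition \ref{focus}, $|\p\phi|\le c_g/2$ for $t<T$, and $\p^2\phi$ is bounded outside $\mathcal S_+$.

For (c), $\p^2\phi$ is bounded on $\mathcal S_+$ as well, so $T=\infty$ by \eqref{cont}. For (b), \eqref{cont} shows that a shock forms in $\mathcal S_+$, and Proposition \ref{P5}(iii) gives $\Theta_+(T_\delta)\to1$. Every case contradicts the choice of the sequence.
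\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\lambda=1$ and $a=\delta^{1-\ve_0}$, so that $a^{k+1}/\delta=\delta^{-\ve_k}$. For $\ve_0<\frac12$, Theorem \ref{T2}(c) applies. For $\ve_0>\frac12$, Theorem \ref{T2}(a) gives a shock with $\max_\pm\Theta_\pm(T_\delta)\to1$.

If $\ve_k<0$, then $\Theta_+\to0$. So $\Theta_-(T_\delta)\to1$, which is (i). If $\ve_k=0$, then $\max_\pm\Theta_\pm$ is a strictly increasing function independent of $\delta$, which gives (ii). If $\ve_k>0$, then $T_\delta\to1$ and $\Theta_\pm(T_\delta)=(1+o(1))\frac{k+1}2\Xi_\pm\delta^{-\ve_k}(T_\delta-1)$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take any sequence $\delta\to0$, and use the sign $+$. Here $a^pR=1$, $a_-=0$ and $f^n=f$. So $\eta\sim a^k$, which gives $\eta^{1/2}\lesssim a$ and $\eta^{3/4}=o(a)$. Let $S=1+t/R$ be the original time. From \eqref{null} and \eqref{P},
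\[
\bar\mu=1-\frac{1-S^{-\frac{k-1}2}}{k-1}\,\p_q(hf^p)-\frac ak\big(1-S^{-\frac k2}\big)\,\p_q(\tilde h_+f^{p+1})+O(a^2).
\]
The maximum of $\p_q(hf^p)$ is $k-1$. For continuous functions $\psi_1,\psi_2$ on a compact set,
\[
\max(\psi_1+z\psi_2)=\max\psi_1+z\max_{\{\psi_1=\max\psi_1\}}\psi_2+o(z)\qquad\text{as }z\to0+ .
\]
Hence $\mm\gtrsim1$ for $S\le2$, and uniformly for $S\ge2$,
\begin{equation}\label{border}
\mm=(1+O(a))\,S^{-\frac{k-1}2}-\frac ak\,\widetilde\Xi+o(a).
\end{equation}
Since $\widetilde\Xi\ne0$, \eqref{ND} holds. So Proposition \ref{P5} applies. As in Case 3 above, $|\p\phi|\le c_g/2$ for $t<T$, and $\p^2\phi$ is bounded outside $\mathcal S_+$. Therefore, if $T<\infty$, a shock forms and $\mm(T)=o(a)$.

If $\widetilde\Xi<0$, then $\mm\gtrsim a$ for all times by \eqref{border}, so $T=\infty$. If $\widetilde\Xi>0$, then \eqref{border} and Proposition \ref{P5}(i) force $T<\infty$. The relation $\mm(T)=o(a)$ then reads $T_\delta^{-(k-1)/2}=(1+o(1))\,a\widetilde\Xi/k$. Since $a=\delta^{1/(k+1)}$, the proof is complete.
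\end{proof}

\end{document}
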